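\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hei}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The sharp HLS inequality on the Heisenberg group]{A short proof of the
sharp Hardy--Littlewood--Sobolev inequality on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove the theorem of Frank and Lieb on the best constant and the optimizers
of the Hardy--Littlewood--Sobolev inequality on $\Hei^n$, for the whole range of
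exponents. The second variation is applied to functions that are only nearly
optimal. As a result the proof needs no existence theorem for optimizers, no
subcritical approximation and no Euler--Lagrange equation. The spectral
inequality that completes the argument is derived from a Gaussian integral,
without Jacobi polynomials.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the inequality
\begin{equation}\label{eq:intro}
\left| \iint_{\Hei^n\times\Hei^n}
\frac{\overline{F(u)}\,G(v)}{|u^{-1}v|^\lambda}\,du\,dv \right|
\le D_{n,\lambda}\,\|F\|_p\,\|G\|_p
\end{equation}
on the Heisenberg group, where $0<\lambda<Q=2n+2$ and $p=2Q/(2Q-\lambda)$. Its
Euclidean model is the Hardy--Littlewood--Sobolev (HLS) inequality, whose sharp
form was found by Lieb \cite{Li}. Folland and Stein \cite{FoSt} established
\eqref{eq:intro} with some constant. The best constant and the optimizers were
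determined by Jerison and Lee \cite{JeLe} for $\lambda=Q-2$, by Branson, Fontana
and Morpurgo \cite{BrFoMo} in the logarithmic limit $\lambda\to0$, and by Frank
and Lieb \cite{FrLi} for every $\lambda$.

Frank and Lieb first construct an optimizer, using a multiplier theorem and a
refined Sobolev inequality. They move it to the sphere in $\C^{n+1}$ and,
following Hersch \cite{He} and Chang and Yang \cite{ChYa}, normalize its center
of mass and test the second variation with the coordinate functions. Finally they
show, by computing with Jacobi polynomials, that the inequality so obtained is
reversed for every non-constant function.

Two simplifications of this proof are known to us. Hang and Wang \cite{HaWa}
obtain the best constant by constructing optimizers for subcritical exponents and
showing that these converge to a constant; they take the spectral inequality from
\cite{FrLi}. Yan \cite{Ya}, building on work of Case \cite{Ca}, obtains an
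optimizer from the concentration compactness principle and replaces the Jacobi
polynomials by a commutator identity for intertwining operators. Each of the
three proofs solves an existence problem by compactness and then varies the
solution.

Our main observation is that \emph{no optimizer is needed}. The variations in
question multiply a function $f$ by $1\pm\epsilon x_i$, where $x_i$ is a
coordinate on the sphere. Since $x_i$ is bounded, the Taylor expansion of the
$L^p$ norm holds uniformly in $f$. The second variation inequality therefore
holds, up to a small error, for every nearly optimal $f$ with vanishing center of
mass, and the spectral inequality has a gap that absorbs this error. One estimate,
\eqref{eq:master} below, then gives both the best constant and the cases of
equality. It applies directly to complex-valued functions, so positivity and
regularity never have to be discussed.

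We also shorten the proof of the spectral inequality. The two kernels that occur
belong to one family, whose eigenvalues follow from the mean value property of
harmonic functions and Gauss's hypergeometric sum.

Several ingredients are borrowed. The center of mass condition, the test
functions and the spectral inequality are those of \cite{FrLi}, where Gauss's sum
is used as well. Hang and Wang noticed the gap in the spectral inequality and used
it to prove that a sequence is asymptotically constant. The eigenvalues themselves
are known \cite{JoWa,BrFoMo,Ya}, and our use of a kernel with unequal exponents is
the integral counterpart of Yan's commutator identity.

None of these results is assumed below. We quote only Brouwer's theorem, Gauss's
sum, the orthogonality and density of spherical harmonics, and the standard
properties of the Cayley transform.

\section{Main result}\label{sec:main}

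Let $n\ge1$. We write $z\cdot\overline{z'}=\sum_j z_j\overline{z_j'}$ and realize
$\Hei^n$ as $\C^n\times\R$, with Lebesgue measure $du$ and the product
$$
(z,t)(z',t')=(z+z',\,t+t'+2\im z\cdot\overline{z'}) .
$$
For $u=(z,t)$ put $|u|=(|z|^4+t^2)^{1/4}$ and $\delta u=(\delta z,\delta^2t)$.
The dilations $u\mapsto\delta u$, $\delta>0$, are automorphisms with Jacobian
$\delta^Q$, where $Q=2n+2$. Throughout, $0<\lambda<Q$,
$$
p=\frac{2Q}{2Q-\lambda}\in(1,2),\qquad
E=\frac{n!\,\Gamma((Q-\lambda)/2)}{\Gamma^2((2Q-\lambda)/4)},
$$
and $H(z,t)=((1+|z|^2)^2+t^2)^{-(2Q-\lambda)/4}$.

\begin{theorem}[Frank--Lieb]\label{main}
All $F,G\in L^p(\Hei^n)$ satisfy
\begin{equation}\label{eq:main}
\left| \iint_{\Hei^n\times\Hei^n}
\frac{\overline{F(u)}\,G(v)}{|u^{-1}v|^\lambda}\,du\,dv \right|
\le \left(\frac{\pi^{n+1}}{2^{n-1}n!}\right)^{\lambda/Q} E\,\|F\|_p\,\|G\|_p .
\end{equation}
Non-zero $F$ and $G$ give equality exactly when there are $a\in\Hei^n$ and
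$\delta>0$ such that both are constant multiples of $H(\delta(a^{-1}u))$.
\end{theorem}

Most of the proof takes place on the unit sphere $\Sph\subset\C^{n+1}$, which we
equip with the rotation invariant \emph{probability} measure $\sigma$. Put
$$
I(f,g)=\iint_{\Sph\times\Sph}
\frac{\overline{f(\zeta)}\,g(\eta)}{|1-\zeta\cdot\overline\eta|^{\lambda/2}}
\,d\sigma(\zeta)\,d\sigma(\eta),\qquad I[f]=I(f,f).
$$

\begin{theorem}[Frank--Lieb]\label{mainsph}
All $f,g\in L^p(\Sph)$ satisfy
\begin{equation}\label{eq:mainsph}
|I(f,g)|\le E\,\|f\|_p\,\|g\|_p .
\end{equation}
Non-zero $f$ and $g$ give equality exactly when there is $\xi\in\C^{n+1}$ with
$|\xi|<1$ such that both are constant multiples of
$|1-\zeta\cdot\overline\xi|^{-(2Q-\lambda)/2}$.
\end{theorem}

The maps
\begin{equation}\label{eq:sym}
F\mapsto \delta^{Q/p}F(\delta(a^{-1}\,\cdot\,)),\qquad a\in\Hei^n,\ \delta>0,
\end{equation}
form a group. They preserve the $L^p$ norm and, since $2Q/p+\lambda=2Q$, the
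double integral in \eqref{eq:main}. The Cayley transform carries them to linear
isometries of $L^p(\Sph)$ that preserve $I$. We call these isometries
\emph{symmetries}. As we check in Appendix~\ref{sec:equiv}, each of the two
theorems is equivalent to the following statement:
\begin{itemize}
\item[$(*)$] Inequality \eqref{eq:mainsph} holds, and non-zero $f$ and $g$ give
equality if and only if one and the same symmetry makes both of them constant.
\end{itemize}

\section{Finiteness of the constant}

All we need to know in advance is that the best constant is finite \cite{FoSt}.
The layer cake argument of \cite[Section 4.3]{LiLo} shows this in a few lines.

\begin{lemma}\label{finite}
The integral in \eqref{eq:intro} converges absolutely for $F,G\in L^p(\Hei^n)$,
and \eqref{eq:intro} holds with some finite constant.
\end{lemma}

\begin{proof}
Let $B\subset\Hei^n$ have finite measure $|B|$. Splitting the integral at
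$|u^{-1}v|=|B|^{1/Q}$, we find
$\int_B|u^{-1}v|^{-\lambda}\,dv\le c\,|B|^{1-\lambda/Q}$ with $c=c(n,\lambda)$.

Let $F\ge0$ and $\|F\|_p=1$. Then $|\{F>s\}|\le s^{-p}$, and hence
$|\{F>s\}|^{1-\lambda/Q}\le s^{p-2}$. Writing
$F=\int_0^\infty\chi_{\{F>s\}}\,ds$ and using the symmetry of the kernel, we get
\begin{align*}
\iint\frac{F(u)F(v)}{|u^{-1}v|^\lambda}\,du\,dv
&=2\int_0^\infty\!\!\int_0^r\int_{\{F>r\}}\int_{\{F>s\}}
\frac{dv\,du}{|u^{-1}v|^\lambda}\,ds\,dr\\
&\le 2c\int_0^\infty|\{F>r\}|\,\frac{r^{p-1}}{p-1}\,dr=\frac{2c}{p(p-1)} .
\end{align*}
For general non-zero $F$ and $G$, apply this bound to a multiple of
$|F|/\|F\|_p+|G|/\|G\|_p$.
\end{proof}

By \eqref{eq:transfer}, $I$ is therefore a bounded Hermitian form on $L^p(\Sph)$.

\section{Proof of the main theorems}

We prove $(*)$ in Subsection~\ref{sec:strategy}, assuming a linear inequality.
The other two subsections prove that inequality. We denote by $x_1,\dots,x_Q$ the
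real coordinate functions on $\Sph\subset\C^{n+1}=\R^Q$, so that
$\sum_ix_i^2=1$.

\subsection{Reduction to a linear inequality}\label{sec:strategy}

\emph{Step 1. Centering.} Call $f\in L^p(\Sph)$ \emph{centered} if
$$
\|f\|_p=1\qquad\text{and}\qquad
\int x_i\,|f|^p\,d\sigma=0\quad\text{for } i=1,\dots,Q .
$$
By Lemma~\ref{com}, every function of norm one can be centered by a symmetry.
Hence
\begin{equation}\label{eq:D}
D:=\sup\{I[f]:\ \|f\|_p=1\}=\sup\{I[f]:\ f\text{ centered}\},
\end{equation}
and $0<D<\infty$ by Lemma~\ref{finite}.

\medskip
\emph{Step 2. The second variation at an arbitrary centered function.} Let $f$ be
centered, let $0<\epsilon\le1/2$, and put $m_i=\int x_i^2|f|^p\,d\sigma$. Then
$\sum_im_i=1$. We integrate the Taylor expansion of $(1\pm\epsilon x_i)^p$
against the probability measure $|f|^p\,d\sigma$. The linear term drops out, and
we obtain
\begin{align*}
\|(1\pm\epsilon x_i)f\|_p^2
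&=\Big(1+\tfrac{p(p-1)}2\,\epsilon^2m_i+O(\epsilon^3)\Big)^{2/p}\\
&\le 1+(p-1)\,\epsilon^2m_i+A\epsilon^3 .
\end{align*}
Since $|x_i|\le1$, the constant $A$ depends only on $p$ and \emph{not on $f$}.
The parallelogram identity and the definition of $D$ now give
\begin{align*}
I[f]+\epsilon^2I[x_if]
&=\tfrac12 I[(1+\epsilon x_i)f]+\tfrac12 I[(1-\epsilon x_i)f]\\
&\le D\big(1+(p-1)\,\epsilon^2m_i+A\epsilon^3\big).
\end{align*}
We sum over $i$ and divide by $\epsilon^2$. The result is
\begin{equation}\label{eq:secvar}
\sum_{i=1}^Q I[x_if]\le(p-1)D+Q\epsilon^{-2}\big(D-I[f]\big)+QAD\epsilon .
\end{equation}

\medskip
\emph{Step 3. The opposite inequality.} The next theorem bounds the same sum from
below. It is \cite[Theorem 5.1]{FrLi} with the remainder term of \cite{HaWa}, and
we prove it in Subsection~\ref{sec:keyproof}.

\begin{theorem}\label{key}
There is $\kappa=\kappa(n,\lambda)>0$ such that every $f\in L^p(\Sph)$ satisfies
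\begin{equation}\label{eq:key}
\sum_{i=1}^Q I[x_if]\ge(p-1+\kappa)\,I[f]-\kappa E\,\Big|\int f\,d\sigma\Big|^2 .
\end{equation}
Moreover, $I[f]\ge0$ and $I(1,f)=E\int f\,d\sigma$.
\end{theorem}

Combining \eqref{eq:secvar} and \eqref{eq:key}, we find that every centered $f$
and every $0<\epsilon\le1/2$ satisfy
\begin{equation}\label{eq:master}
\kappa\Big(D-E\,\Big|\int f\,d\sigma\Big|^2\Big)
\le\big(p-1+\kappa+Q\epsilon^{-2}\big)\big(D-I[f]\big)+QAD\epsilon .
\end{equation}

\medskip
\emph{Step 4. The constant.} Since $|\int f\,d\sigma|\le\|f\|_p=1$, the left side
of \eqref{eq:master} is at least $\kappa(D-E)$. Taking the infimum over centered
$f$ and using \eqref{eq:D}, we get $\kappa(D-E)\le QAD\epsilon$. As $\epsilon$ is
arbitrary, $D\le E$. Since $I[1]=E$, in fact $D=E$. The form $I$ is non-negative,
so the Schwarz inequality gives
\begin{equation}\label{eq:schwarz}
|I(f,g)|^2\le I[f]\,I[g]\le E^2\,\|f\|_p^2\,\|g\|_p^2
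\end{equation}
for all $f,g\in L^p(\Sph)$. This is \eqref{eq:mainsph}.

\medskip
\emph{Step 5. The cases of equality.} Suppose that $\|f\|_p=\|g\|_p=1$ and
$|I(f,g)|=E$. After applying one symmetry to both functions, we may assume that
$f$ is centered. By \eqref{eq:schwarz}, $I[f]=E=D$, and letting $\epsilon\to0$ in
\eqref{eq:master} gives $|\int f\,d\sigma|\ge1$. Thus equality holds throughout
$$
\Big|\int f\,d\sigma\Big|\le\|f\|_1\le\|f\|_p ,
$$
and $f$ is a constant of modulus one. It follows that
$E=|I(f,g)|=E\,|\int g\,d\sigma|$, so $g$ is constant for the same reason.
Conversely, two constants give equality because $I[1]=E$, and so do their images
under a symmetry. This proves $(*)$, and with it Theorems~\ref{main}
and~\ref{mainsph}. \qed

\begin{remark}
Compactness of maximizing sequences modulo symmetries, which is the starting
point in \cite{FrLi} and \cite{Ya}, is here a consequence. Let $f_m$ be centered,
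with $I[f_m]\to E$ and with the phase chosen so that $\int f_m\,d\sigma\ge0$. By
\eqref{eq:master}, $\int f_m\,d\sigma\to1$. Hence $\|f_m+1\|_p\to2$, and
$f_m\to1$ in $L^p$ by uniform convexity.
\end{remark}

\subsection{Eigenvalues on the complex sphere}

From now on we use the abbreviations
$$
N=n+1,\qquad \alpha=\lambda/4\in(0,N/2),\qquad \omega=\zeta\cdot\overline\eta ,
$$
and $(a)_l=a(a+1)\cdots(a+l-1)$, with $(a)_0=1$. In this notation
$$
p-1=\frac{\alpha}{N-\alpha},\qquad
E=\frac{\Gamma(N)\,\Gamma(N-2\alpha)}{\Gamma(N-\alpha)^2}.
$$
Let $\mathcal H_{j,k}$, $j,k\ge0$, be the space of harmonic polynomials $Y$ on
$\C^N=\R^Q$ with $Y(\tau y)=\tau^j\overline\tau^kY(y)$ for all $\tau\in\C$. These
spaces are mutually orthogonal in $L^2(\Sph)$, and their span is dense in
$C(\Sph)$, hence in $L^p(\Sph)$; see \cite[Chapter 12]{Ru}. We shall also use
Gauss's sum \cite[(15.1.20)]{AbSt}: for real $a,b,c$ with $c>\max\{0,a+b\}$,
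\begin{equation}\label{eq:gauss}
\sum_{\mu=0}^\infty\frac{(a)_\mu(b)_\mu}{\mu!\,(c)_\mu}
=\frac{\Gamma(c)\,\Gamma(c-a-b)}{\Gamma(c-a)\,\Gamma(c-b)},
\end{equation}
and the series converges absolutely.

\begin{proposition}\label{ev}
Let $\beta\in\{\alpha,\alpha-1\}$, $Y\in\mathcal H_{j,k}$ and $\zeta\in\Sph$. Then
\begin{equation}\label{eq:ev}
\int\frac{Y(\eta)\,d\sigma(\eta)}{(1-\omega)^{\beta}(1-\overline\omega)^{\alpha}}
=\frac{\Gamma(N)\,\Gamma(N-\alpha-\beta)\,(\beta)_j\,(\alpha)_k}
{\Gamma(N-\alpha+j)\,\Gamma(N-\beta+k)}\;Y(\zeta),
\end{equation}
where the powers are given by the principal branch.
\end{proposition}

\begin{proof}
We begin with the classical Gaussian identity of Hecke. Completing the square and
using the mean value property of $Y$, we have for $\tau\in\C$
\begin{align*}
\pi^{-N}\int_{\C^N}
e^{\tau\,\zeta\cdot\overline y+\overline\tau\,\overline\zeta\cdot y}\,
Y(y)\,e^{-|y|^2}dy
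&=e^{|\tau|^2}\,\pi^{-N}\int_{\C^N}Y(y)\,e^{-|y-\tau\zeta|^2}dy\\
&=e^{|\tau|^2}\,\tau^j\,\overline\tau^k\,Y(\zeta).
\end{align*}
We compare the coefficients of $\tau^l\overline\tau^m$ and pass to polar
coordinates. Since $\pi^{-N}\int|y|^{2s}e^{-|y|^2}dy=(N)_s$ for integers $s\ge0$,
this gives
$$
\int\frac{\omega^l\,\overline\omega^m}{l!\,m!}\,Y(\eta)\,d\sigma(\eta)=
\begin{cases}
\dfrac{Y(\zeta)}{\mu!\,(N)_{j+k+\mu}}&\text{if } l-j=m-k=:\mu\ge0,\\[2ex]
0&\text{otherwise.}
\end{cases}
$$
For $0<r<1$ the binomial series $(1-r\omega)^{-\beta}=\sum_l(\beta)_l(r\omega)^l/l!$
converges uniformly, and therefore
$$
\int\frac{Y(\eta)\,d\sigma(\eta)}{(1-r\omega)^{\beta}(1-r\overline\omega)^{\alpha}}
=Y(\zeta)\sum_{\mu=0}^\infty
\frac{(\beta)_{j+\mu}\,(\alpha)_{k+\mu}}{\mu!\,(N)_{j+k+\mu}}\,r^{j+k+2\mu}.
$$
Now let $r\to1$. Since $|1-\omega|\le2|1-r\omega|\le4$, the integrand is dominated
by a multiple of $|1-\omega|^{-2\alpha}$. The $\eta$-integral of this function is
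independent of $\zeta$ by unitary invariance, so it equals $I[1]$ and is finite.
On the right we factor out $(\beta)_j(\alpha)_k/(N)_{j+k}$ and apply
\eqref{eq:gauss} with $a=\beta+j$, $b=\alpha+k$ and $c=N+j+k$. This yields
\eqref{eq:ev}.
\end{proof}

\subsection{Proof of Theorem \ref{key}}\label{sec:keyproof}

By Proposition~\ref{ev} with $\beta=\alpha$, the kernel $|1-\omega|^{-2\alpha}$ of
$I$ acts on $\mathcal H_{j,k}$ as multiplication by a number $E_{j,k}=E_{k,j}>0$,
and $E_{0,0}=E$. By the case $\beta=\alpha-1$, the kernel
$(1-\omega)|1-\omega|^{-2\alpha}$ acts as multiplication by
$$
\frac{(N-2\alpha)\,\theta_j}{N-\alpha+k}\,E_{j,k},
\qquad\text{where}\quad\theta_j=\frac{(\alpha-1)_j}{(\alpha)_j}.
$$
Here $\theta_0=1$, and $\theta_j=(\alpha-1)/(\alpha-1+j)<1$ for $j\ge1$. Complex
conjugation shows that the eigenvalue of
$(1-\overline\omega)|1-\omega|^{-2\alpha}$ is obtained by interchanging $j$ and
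$k$. Now
$$
\sum_{i=1}^Qx_i(\zeta)\,x_i(\eta)=\re\omega
=1-\tfrac12(1-\omega)-\tfrac12(1-\overline\omega).
$$
Hence the kernel of the form $\sum_iI[x_if]$ acts on $\mathcal H_{j,k}$ as
multiplication by $\rho_{j,k}E_{j,k}$, where
$$
\rho_{j,k}=1-\frac{N-2\alpha}2
\left(\frac{\theta_j}{N-\alpha+k}+\frac{\theta_k}{N-\alpha+j}\right).
$$
We have $\rho_{0,0}=p-1$. If $(j,k)\ne(0,0)$, then $\theta_j,\theta_k\le1$ gives
$\rho_{j,k}\ge p-1+\kappa$ with
$$
\kappa=\frac{N-2\alpha}2\left(\frac1{N-\alpha}-\frac1{N-\alpha+1}\right)>0 .
$$

Let $f=\sum Y_{j,k}$ be a finite sum with $Y_{j,k}\in\mathcal H_{j,k}$, so that
$Y_{0,0}=\int f\,d\sigma$. By orthogonality, $I(1,f)=E\,Y_{0,0}$,
$I[f]=\sum E_{j,k}\|Y_{j,k}\|_2^2\ge0$, and
$$
\sum_{i=1}^QI[x_if]=\sum_{j,k}\rho_{j,k}E_{j,k}\|Y_{j,k}\|_2^2
\ge(p-1+\kappa)\,I[f]-\kappa E\,|Y_{0,0}|^2 .
$$
These are the three assertions of the theorem. They extend to all
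$f\in L^p(\Sph)$ because finite sums are dense and $I$ is bounded. \qed

\appendix

\section{Equivalence of Theorems \ref{main} and \ref{mainsph}}\label{sec:equiv}

For $u=(z,t)$ put $w(u)=|z|^2-it$. Then $|w(u)|=|u|^2$,
$w(\delta u)=\delta^2w(u)$ and $H=|1+w|^{-Q/p}$. For $s\ge0$ let
$$
\mathcal C_s(u)=\left(\frac{2z}{1+s+w(u)},\ \frac{1-s-w(u)}{1+s+w(u)}\right),
\qquad\mathcal C=\mathcal C_0 .
$$
The map $(u,s)\mapsto\mathcal C_s(u)$ is the Cayley transform of the closed Siegel
half-space; see \cite[Section 2.3]{Ru}. It extends to a homeomorphism from the
one-point compactification of $\Hei^n\times[0,\infty)$ onto the closed unit ball
of $\C^{n+1}$. It sends $\infty$ to $P=(0,\dots,0,-1)$, the set $\{s=0\}$ onto
$\Sph\setminus\{P\}$, and the set $\{s>0\}$ onto the open ball. The Jacobian of
$\mathcal C$ with respect to $du$ and $\sigma$ is (see \cite{BrFoMo})
$$
J(u)=4^n\,n!\,\pi^{-n-1}\,|1+w(u)|^{-Q}.
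$$
Thus $Uf=J^{1/p}\,(f\circ\mathcal C)$ defines an isometry of $L^p(\Sph)$ onto
$L^p(\Hei^n)$, and $U1$ is a multiple of $H$.

For $u=(z,t)$ and $v=(z',t')$ the group law gives
$w(v^{-1}u)=w(u)+\overline{w(v)}-2z\cdot\overline{z'}$. Consequently,
\begin{equation}\label{eq:cayley}
1-\mathcal C(u)\cdot\overline{\mathcal C_s(v)}
=\frac{2\,\big(s+w(v^{-1}u)\big)}{\big(1+w(u)\big)\big(1+s+\overline{w(v)}\big)} .
\end{equation}
With $s=0$, $\zeta=\mathcal C(u)$ and $\eta=\mathcal C(v)$, this shows that
$$
|u^{-1}v|^{-\lambda}=\left(\frac{\pi^{n+1}}{2^{n-1}n!}\right)^{\lambda/Q}
\frac{\big(J(u)J(v)\big)^{\lambda/(2Q)}}{|1-\zeta\cdot\overline\eta|^{\lambda/2}} .
$$
Since $1/p+\lambda/(2Q)=1$, a change of variables gives
\begin{equation}\label{eq:transfer}
\iint_{\Hei^n\times\Hei^n}
\frac{\overline{Uf(u)}\,Ug(v)}{|u^{-1}v|^\lambda}\,du\,dv
=\left(\frac{\pi^{n+1}}{2^{n-1}n!}\right)^{\lambda/Q}I(f,g).
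\end{equation}
The symmetries of Section~\ref{sec:main} are, by definition, the operators
$U^{-1}TU$ with $T$ as in \eqref{eq:sym}. By \eqref{eq:transfer} they preserve
$I$, and $(*)$ is equivalent to Theorem~\ref{main}.

Finally, \eqref{eq:cayley} with $v=a$ and $s=\delta^{-2}$ shows that
$H(\delta(a^{-1}\,\cdot\,))$ is a multiple of $Uf$, where
$f(\zeta)=|1-\zeta\cdot\overline\xi|^{-Q/p}$ and
$\xi=\mathcal C_{\delta^{-2}}(a)$. As $a$ and $\delta$ vary, $\xi$ runs through
the open unit ball. Hence Theorems~\ref{main} and~\ref{mainsph} are equivalent.

\section{The center of mass condition}

The following is Hersch's lemma \cite{He}; compare \cite[Lemma B.1]{FrLi}. We
prove it using only translations and dilations.

\begin{lemma}\label{com}
If $f\in L^p(\Sph)$ and $\|f\|_p=1$, then some symmetry maps $f$ to a centered
function.
\end{lemma}

\begin{proof}
Put $F=Uf$ and
$$
\Phi(b,\delta)=\int_{\Hei^n}\mathcal C\big(b\,(\delta u)\big)\,|F(u)|^p\,du
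\in\C^{n+1},\qquad b\in\Hei^n,\ \delta\ge0 .
$$
By dominated convergence $\Phi$ is continuous, and $\Phi(b,0)=\mathcal C(b)$.

We claim that $\Phi(b,\delta)\to P$ as $|b|+\delta\to\infty$. Since
$\mathcal C(v)\to P$ as $|v|\to\infty$, it suffices to show, for each fixed $R$,
that the integral of $|F|^p$ over $B=\{u:|b\,(\delta u)|\le R\}$ tends to zero.
Passing to subsequences, we need to consider only two cases. If
$\delta\to\infty$, then the measure of $B$, which is a constant times
$\delta^{-Q}$, tends to zero. If $\delta$ stays bounded, then $|b|\to\infty$ and
$\chi_B\to0$ pointwise. In both cases the claim follows.

Identifying $(b,\delta)$ with $\mathcal C_\delta(b)$, we may thus regard $\Phi$ as
a continuous map from the closed unit ball to $\C^{n+1}$ which is the identity on
$\Sph$. It has a zero, since otherwise $-\Phi/|\Phi|$ would be a continuous map of
the ball into itself with no fixed point, contrary to Brouwer's theorem. The zero
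$(b,\delta)$ lies in the open ball, so $\delta>0$.

Define $\tilde F$ by $F(u)=\delta^{Q/p}\tilde F(b\,(\delta u))$. Then $\tilde F$
is the image of $F$ under one of the maps \eqref{eq:sym}, and
$\tilde f=U^{-1}\tilde F$ satisfies
$$
\int_\Sph\zeta\,|\tilde f(\zeta)|^p\,d\sigma(\zeta)
=\int_{\Hei^n}\mathcal C(v)\,|\tilde F(v)|^p\,dv=\Phi(b,\delta)=0 .\qedhere
$$
\end{proof}

\end{document}
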